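\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{array}
\usepackage{longtable}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ok}{\overline{k}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Periods and logarithms in rank $2$]{A short proof of algebraic
independence for periods and logarithms of rank~$2$ Drinfeld modules}
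\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\rho$ be a rank $2$ Drinfeld module over an algebraic function
field, without complex multiplication. Chang and Papanikolas proved
that the four entries of its period matrix are algebraically
independent, and that the same holds for linearly independent
logarithms of algebraic points together with their quasi-logarithms.
We deduce both results, in every characteristic, directly from the
linear independence criterion of Anderson, Brownawell, and
Papanikolas. In place of $t$-motives, Galois groups, and algebraic
groups, we use an elementary classification of the polynomials that
one substitution preserves up to a scalar.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the two main
theorems of Chang and Papanikolas in \cite{CP11}. The numbers in these
theorems come from values at $t=\theta$ of entire functions satisfying
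a Frobenius difference equation. By the criterion of \cite{ABP}, on
which the earlier proofs also rest, it is enough to show that the
functions are algebraically independent. This has been done by
computing a motivic Galois group. We show instead that any relation
among the functions would give rise to a relation that the difference
equation carries to a scalar multiple of itself. We then show that the
only polynomials with this property are, up to scalars, the powers of
a $2\times 2$ determinant, and these are not relations.

Before \cite{CP11}, the linear relations among the numbers in question
had been determined by Yu \cite{Yu97} and Brownawell
\cite{Brownawell}, and quadratic relations between the periods had
been excluded by David and Denis \cite{DavidDenis}. We do not use
these results.

\subsection{Periods and quasi-periods}
Let $q$ be a power of a prime $p$, let $k:=\FF_q(\theta)$, and let
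$\ok$ be the algebraic closure of $k$ in $\CC_\infty$, the completed
algebraic closure of $\FF_q((1/\theta))$. Write $\tau$ for the $q$-th
power map. A rank $2$ Drinfeld $\FF_q[t]$-module over $\ok$ is an
$\FF_q$-algebra map $\rho:\FF_q[t]\to\ok[\tau]$ with
\[
\rho_t=\theta+\kappa_1\tau+\kappa_2\tau^2,\qquad \kappa_2\neq 0.
\]
Its exponential $\exp_\rho(z)=\sum_{i\geq 0}\alpha_i z^{q^i}$ is the
entire function determined by $\alpha_0=1$ and
$\exp_\rho(\theta z)=\rho_t(\exp_\rho(z))$. The zeros of $\exp_\rho$
form a free module
$\Lambda_\rho=\FF_q[\theta]\omega_1\oplus\FF_q[\theta]\omega_2$. One
says that $\rho$ has complex multiplication if
$x\Lambda_\rho\subseteq\Lambda_\rho$ for some
$x\in\CC_\infty\setminus\FF_q[\theta]$.

The quasi-periodic function attached to the biderivation
$t\mapsto\tau$ (see \cite{Gekeler,Thakur}) is
\begin{equation}\label{E:Ftau}
F_\tau(z):=\sum_{i=0}^{\infty}
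\frac{\alpha_i^q\,z^{q^{i+1}}}{\theta^{q^{i+1}}-\theta}.
\end{equation}
It satisfies $F_\tau(\theta z)=\theta F_\tau(z)+\exp_\rho(z)^q$. By
induction, for each $a\in\FF_q[t]$ there is $\delta_a\in\ok[\tau]$
such that
\begin{equation}\label{E:FtauEq}
F_\tau(a(\theta)z)=a(\theta)F_\tau(z)+\delta_a(\exp_\rho(z)).
\end{equation}
The first result concerns the period matrix of $\rho$ (it is restated
below as Corollary~\ref{C:Periods}).

\begin{theorem}[Chang--Papanikolas \cite{CP11,CP12}]\label{T:Intro1}
If $\rho$ is a rank $2$ Drinfeld $\FF_q[t]$-module over $\ok$ with no
complex multiplication, then
\[
\omega_1,\ \omega_2,\ F_\tau(\omega_1),\ F_\tau(\omega_2)
\]
are algebraically independent over $\ok$.
\end{theorem}

\subsection{Drinfeld logarithms}
Periods are logarithms of the point $0$, so Theorem~\ref{T:Intro1} is
a special case of the next result (restated below as
Theorem~\ref{T:Main}). We prove the general case directly.

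\begin{theorem}[Chang--Papanikolas \cite{CP11,CP12}]\label{T:Intro2}
Let $\rho$ be as in Theorem~\ref{T:Intro1}. Suppose that
$\lambda_1,\dots,\lambda_m\in\CC_\infty$ are $k$-linearly independent
and that each $\exp_\rho(\lambda_j)$ lies in $\ok$. Then
\[
\lambda_1,\dots,\lambda_m,\ F_\tau(\lambda_1),\dots,F_\tau(\lambda_m)
\]
are algebraically independent over $\ok$.
\end{theorem}

In \cite{CP11} both theorems are proved for odd $p$, and the case
$p=2$ is contained in \cite{CP12}. Our argument is the same for all
$p$.

\subsection{Earlier proofs and related methods}
The proofs in \cite{CP11} and \cite{CP12} use Papanikolas's Tannakian
and difference Galois theory of $t$-motives \cite{Papanikolas}. In
\cite{CP11} the Galois group for the periods is found from a
semisimplicity theorem and an analogue of the Tate conjecture, and the
logarithms require a separate study of extensions of $\GL_2$ by vector
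groups. In \cite{CP12} the periods are treated by Pink's open image
theorem \cite{Pink}, and the logarithms by a study of extensions of
$t$-motives, following Hardouin (cf.\ \cite{Hardouin}). The results of
\cite{CP12} cover all ranks and all endomorphism rings, which our
argument does not. For recent work by the Galois-theoretic method see
\cite{MN}.

Closest to our method are the proofs without Galois groups that are
known in rank $1$, due to Denis \cite{Denis}, Pellarin
\cite{PellarinNote}, and Estienne \cite{Estienne}. From this line of
work, and from Mahler's method generally \cite{Nishioka}, we borrow
two devices. One is that a generator of a principal ideal of relations
is preserved up to a scalar by the difference equation. The other is
to study such a polynomial of least degree by means of derivatives and
$p$-th roots. Proposition~\ref{P:SemiInv} plays a role like that of
Nesterenko's determination of the principal prime ideals stable under
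Ramanujan's derivation \cite{Nesterenko}. The matrix of generating
functions in \S\ref{S:Psi} is adapted from \cite[\S 4.2]{Pellarin} and
\cite{CP11}. As in \cite{CP11,Papanikolas}, linear relations among
logarithms are obtained by putting $t=\theta$.

The steps that we have not seen elsewhere are those that make this
approach work for an equation of order two. They are the multiplicity
estimate in Lemma~\ref{L:Binary}, the reduction in
Proposition~\ref{P:SemiInv}, and the chain of subrings in
Theorem~\ref{T:Functions}. The first compares a degree at $t=\infty$
with an order of vanishing at $t=\theta$, in the spirit of the
semistability condition in Pink's Hodge theory \cite{HJ}.

\subsection{Outline of the paper}
In \S\ref{S:Prelim} we state the criterion of \cite{ABP} and construct
a solution $\Psi$ of the difference equation. In \S\ref{S:Semi} we
classify the semi-invariant polynomials. This takes two lemmas, one
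for each hypothesis of Theorem~\ref{T:Intro2}. In \S\ref{S:Indep} we
deduce the independence of the functions and then of their values.

\section{Logarithms and difference equations}\label{S:Prelim}

\subsection{Notation and preliminaries} \

\begin{longtable}{p{0.3truein}@{\hspace{5pt}$=$\hspace{5pt}}p{4.3truein}}
$K$ & $\ok(t)$, for a variable $t$ independent of $\theta$. \\
$\TT$ & the ring of series in $\CC_\infty[[t]]$ whose coefficients
tend to $0$. \\
$\LL$ & the field of fractions of $\TT$. \\
$\EE$ & the ring of everywhere convergent series in $\CC_\infty[[t]]$
whose coefficients generate a finite extension of
$\FF_q((1/\theta))$.
\end{longtable}

For $f=\sum c_it^i$ and $n\in\ZZ$ put $f^{(n)}:=\sum c_i^{q^n}t^i$.
This twisting defines automorphisms of $\TT$, $\LL$, and $K$. We apply
it to matrices entrywise, and to polynomials in further variables
coefficientwise. If $f\in\TT$ and $f^{(-1)}=f$, then the coefficients
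of $f$ lie in $\FF_q$ and tend to $0$, so $f\in\FF_q[t]$.

The following is the only transcendence result that we quote.

\begin{theorem}[Anderson--Brownawell--Papanikolas
{\cite[Thm.~3.1.1, Prop.~3.1.3]{ABP}}]\label{T:ABP}
Let $\Phi\in\Mat_\ell(\ok[t])$ be such that $\det\Phi$ has no zero
other than $t=\theta$. Let $\psi\in\Mat_{\ell\times 1}(\TT)$ satisfy
$\psi^{(-1)}=\Phi\psi$.
\begin{enumerate}
\item[(a)] The entries of $\psi$ lie in $\EE$.
\item[(b)] If $v\in\Mat_{1\times\ell}(\ok)$ and $v\psi(\theta)=0$,
then there is $V\in\Mat_{1\times\ell}(\ok[t])$ with $V(\theta)=v$ and
$V\psi=0$.
\end{enumerate}
\end{theorem}

\subsection{Anderson generating functions}\label{S:Psi}
From here on, $\rho$ is a rank $2$ Drinfeld $\FF_q[t]$-module over
$\ok$ with no complex multiplication. We fix $m\geq 2$ and
$k$-linearly independent elements $u_1,\dots,u_m\in\CC_\infty$ with
\[
u_1=\omega_1,\qquad u_2=\omega_2,\qquad
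\exp_\rho(u_j)\in\ok\quad(1\leq j\leq m).
\]
Put
\[
\gamma:=(\theta-t)/\kappa_2,\qquad b:=-\kappa_1/\kappa_2,\qquad
a_j:=\exp_\rho(u_j)/\kappa_2,
\]
so that $a_1=a_2=0$. The Anderson generating function of $u_j$ is
\[
f_j:=\sum_{n=0}^\infty\exp_\rho\Bigl(\frac{u_j}{\theta^{n+1}}\Bigr)t^n
=\sum_{i=0}^\infty\frac{\alpha_iu_j^{q^i}}{\theta^{q^i}-t}\in\TT .
\]
Applying $\rho_t$ to the coefficients of the first series gives
\begin{equation}\label{E:fEq}
f_j^{(2)}=-\gamma f_j+bf_j^{(1)}+a_j .
\end{equation}
The second series shows that $(\theta-t)f_j$, $f_j^{(1)}$, and
$f_j^{(2)}$ converge for $|t|<|\theta|^q$. By \eqref{E:Ftau} and
\eqref{E:fEq}, their values at $t=\theta$ are respectively
\begin{equation}\label{E:Values}
u_j,\qquad F_\tau(u_j),\qquad -u_j/\kappa_2+bF_\tau(u_j)+a_j .
\end{equation}

Define $m\times m$ matrices
\[
\Upsilon:=\begin{bmatrix}
f_1&f_2&f_3\ \cdots\ f_m\\
f_1^{(1)}&f_2^{(1)}&f_3^{(1)}\cdots f_m^{(1)}\\
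0&0&\Id_{m-2}
\end{bmatrix},\qquad
\Theta:=\begin{bmatrix}
0&1&0\ \cdots\ 0\\
-\gamma&b&a_3\cdots a_m\\
0&0&\Id_{m-2}
\end{bmatrix}.
\]
Then $\det\Theta=\gamma$, and $\Upsilon^{(1)}=\Theta\Upsilon$ by
\eqref{E:fEq}. The elements $\xi_i:=\exp_\rho(\omega_i/\theta)$,
$i=1,2$, are linearly independent over $\FF_q$, so
\[
\det\Upsilon(0)=\xi_1\xi_2^q-\xi_2\xi_1^q\neq 0 .
\]
Choose $\eta\in\ok$ with $\eta^{q-1}=(\kappa_2/\theta)^q$, and put
$\Omega:=\eta\prod_{i\geq 1}(1-t/\theta^{q^i})\in\EE$. This is a unit
of $\TT$, with $\Omega^{(-1)}=\gamma\Omega$ and $\Omega(\theta)\neq 0$.
Writing $\adj$ for the adjugate, we set
\[
\Psi:=\Omega\cdot\adj\bigl(\Upsilon^{(1)}\bigr)\in\Mat_m(\TT).
\]

\begin{lemma}\label{L:Psi}
The matrix $\Psi$ has the following properties.
\begin{enumerate}
\item[(a)] $\det\Psi\neq 0$, $\Psi^{(-1)}=\Psi\Theta$, and
$\Psi\in\Mat_m(\EE)$.
\item[(b)] The entries of $\Psi(\theta)$ lie in
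$\ok(u_1,\dots,u_m,F_\tau(u_1),\dots,F_\tau(u_m))$.
\item[(c)] $[u_1,\dots,u_m]\,\Psi(\theta)\Theta(\theta)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h:=\Omega\det\Upsilon^{(1)}\neq 0$. Since
$h^{(-1)}=\gamma\Omega\det\Upsilon=h$, we have $h\in\FF_q[t]$, and so
$h(\theta)\in k^\times$. Now $\Psi=h\cdot(\Upsilon^{(1)})^{-1}$, whence
$\Psi^{(-1)}=h\Upsilon^{-1}=\Psi\Theta$. Theorem~\ref{T:ABP}(a),
applied to the transposed rows of $\Psi$, completes (a). Part (b)
follows from $\Upsilon^{(1)}(\theta)\Psi(\theta)=h(\theta)\Id_m$ and
\eqref{E:Values}. For (c), multiply the first row of
$\Upsilon\Psi\Theta=h\Id_m$ by $\theta-t$ and put $t=\theta$.
\end{proof}

Both $\Psi$ and $\Theta$ are block upper triangular. Hence their upper
left $2\times 2$ blocks $\Psi_0$ and $\Theta_0$ satisfy
\begin{equation}\label{E:Psi0}
\det\Psi_0\neq 0,\qquad
[\omega_1,\omega_2]\,\Psi_0(\theta)\Theta_0(\theta)=0 .
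\end{equation}

\section{Semi-invariant polynomials}\label{S:Semi}

\subsection{The automorphism $\sigma$}
Let $R:=K[Z]$ be the polynomial ring in the $2m$ entries of
\[
Z=(Z_{ij})=\begin{bmatrix}
X_1&Y_1&Z_{13}&\cdots&Z_{1m}\\
X_2&Y_2&Z_{23}&\cdots&Z_{2m}
\end{bmatrix}.
\]
The formula $(\sigma P)(Z):=P^{(-1)}(Z\Theta)$ defines a ring
automorphism of $R$, which preserves the grading by total degree. On
the variables it is given by
\begin{equation}\label{E:sigma}
\sigma X_i=-\gamma Y_i,\quad \sigma Y_i=X_i+bY_i,\quad
\sigma Z_{ij}=Z_{ij}+a_jY_i\quad(j\geq 3).
\end{equation}
If $W$ is a $2\times m$ matrix with entries in a polynomial ring over
$\FF_q$, then Lemma~\ref{L:Psi}(a) gives
\begin{equation}\label{E:Twist}
P(W\Psi)^{(-1)}=P^{(-1)}(W\Psi\Theta)=(\sigma P)(W\Psi).
\end{equation}

\begin{definition}
A non-zero $P\in R$ is \emph{semi-invariant} if $\sigma P=cP$ for some
$c\in K^\times$.
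\end{definition}

For example, $\Delta:=X_1Y_2-X_2Y_1$ satisfies
$\sigma\Delta=\gamma\Delta$.

\begin{lemma}\label{L:Normal}
Let $P$ be semi-invariant, with $\sigma P=cP$, and let $N:=\deg_t c$.
Then $N\geq 0$, and after multiplying $P$ by an element of $K^\times$
we have $P\in\ok[t][Z]$ and $\sigma P=\gamma^NP$.
\end{lemma}

\begin{proof}
Multiplying $P$ by $g\in K^\times$ multiplies $c$ by $g^{(-1)}/g$,
which has degree $0$. We may therefore assume that the coefficients of
$P$ lie in $\ok[t]$ and have no common zero. The same then holds for
$P^{(-1)}$, and $cP=P^{(-1)}(Z\Theta)$ shows that $c\in\ok[t]$. For
$t_0\in\ok\setminus\{\theta\}$ the matrix $\Theta(t_0)$ is invertible,
so $c(t_0)\neq 0$. Thus $c=c_0\gamma^N$ with $c_0\in\ok^\times$. Now
multiply $P$ by a $(q-1)$-st root of $c_0^q$.
\end{proof}

\subsection{Binary forms and complex multiplication}
The absence of complex multiplication enters only through the next
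lemma. It is needed there: for $\rho_t=\theta+\tau^2$ the form
$X_1Y_1$ is semi-invariant.

\begin{lemma}\label{L:Binary}
Every semi-invariant $P\in K[X_1,Y_1]$ lies in $K$.
\end{lemma}

\begin{proof}
The non-zero homogeneous components of $P$ are semi-invariant. So
suppose that $P$ is a form of degree $d\geq 1$, normalized as in
Lemma~\ref{L:Normal}. Give $t$, $X_1$, $Y_1$ the weights $2$, $1$,
$0$, and let the weight of a polynomial be the largest weight of its
monomials. By \eqref{E:sigma}, applying $\sigma$ raises the weight of
$P$ by at most $d$. Multiplying by $\gamma^N$ raises it by $2N$. Hence
$N\leq d/2$.

For a new variable $z$, consider
\[
Q:=\Omega^{-N}P\bigl([z,1]\Psi_0\bigr)\in\TT[z].
\]
We have $\deg_zQ\leq d$, and $Q\neq 0$ because $\det\Psi_0\neq 0$.
Apply \eqref{E:Twist} to a matrix $W$ with first row
$[z,1,0,\dots,0]$. It shows that $Q^{(-1)}=Q$, so that
$Q\in\FF_q[t,z]$, and that
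\[
(\gamma\Omega)^NQ=P^{(-1)}\bigl([z,1]\Psi_0\Theta_0\bigr).
\]
Put $z_0:=\omega_1/\omega_2$, and let $\ord$ denote the least total
degree of a term of a series in $\CC_\infty[[t-\theta,z-z_0]]$. By
\eqref{E:Psi0}, both entries of $[z,1]\Psi_0\Theta_0$ vanish at
$(\theta,z_0)$, so the right-hand side has order at least $d$. Since
$\ord(\gamma\Omega)=1$, we obtain
\begin{equation}\label{E:ord}
\ord Q\geq d-N\geq d/2>0 .
\end{equation}

The polynomials in $\FF_q[t,z]$ vanishing at $(\theta,z_0)$ form a
prime ideal. It contains $Q$, and it is not maximal because $\theta$
is transcendental over $\FF_q$. It is therefore generated by an
irreducible polynomial $\mu$. As $\mu$ is not a $p$-th power, one of
$\partial\mu/\partial t$, $\partial\mu/\partial z$ is non-zero. That
derivative is not divisible by $\mu$, so $\ord\mu=1$. It follows that
$\ord Q$ is the exponent of $\mu$ in $Q$. Comparing \eqref{E:ord} with
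$\deg_zQ\leq d$, we find $\deg_z\mu\leq 2$.

Since $z_0\notin k$, we conclude that $Az_0^2+Bz_0+C=0$ for some
$A,B,C\in\FF_q[\theta]$ with $A\neq 0$. Then $x:=Az_0\notin k$
satisfies $x\omega_2=A\omega_1$ and $x\omega_1=-B\omega_1-C\omega_2$.
Thus $\rho$ has complex multiplication, contrary to assumption.
\end{proof}

\subsection{Invariants and linear relations}
Next we use the linear independence of $u_1,\dots,u_m$.

\begin{lemma}\label{L:Invariant}
If $P\in R$ and $\sigma P=P$, then $P\in K$.
\end{lemma}

\begin{proof}
Let $P$ be a counterexample of least total degree. By
Lemma~\ref{L:Normal} we may assume that $P\in\ok[t][Z]$. Let
$W=(W_{ij})$ be a $2\times m$ matrix of variables, and put
$Q:=P(W\Psi)\in\TT[W]$. By \eqref{E:Twist},
\[
Q=Q^{(-1)}=P^{(-1)}(W\Psi\Theta),
\]
and in particular $Q\in\FF_q[t][W]$. The chain rule gives
\[
\frac{\partial Q}{\partial W_{ij}}
=\sum_{l=1}^m(\Psi\Theta)_{jl}\,
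\frac{\partial P^{(-1)}}{\partial Z_{il}}(W\Psi\Theta),
\]
and so by Lemma~\ref{L:Psi}(c),
\[
\sum_{j=1}^m u_j\,\frac{\partial Q}{\partial W_{ij}}\bigg|_{t=\theta}=0,
\qquad i=1,2.
\]
The $u_j$ are linearly independent over $k$, and $t\mapsto\theta$
embeds $\FF_q[t][W]$ in $k[W]$. Hence every
$\partial Q/\partial W_{ij}$ is zero. Since $Q=P(W\Psi)$ and
$\Psi\in\GL_m(\LL)$, every $\partial P/\partial Z_{ij}$ is zero too.

Thus $P$ is a polynomial in the $Z_{ij}^p$. As $1,t,\dots,t^{p-1}$ is
a basis of $K$ over $K^p$, there are unique $P_0,\dots,P_{p-1}\in R$
with $P=\sum_e t^eP_e^p$. Uniqueness gives $\sigma P_e=P_e$. Each $P_e$
has smaller degree than $P$, and so lies in $K$. Then $P\in K$, a
contradiction.
\end{proof}

\subsection{Classification of semi-invariants}
We now combine the two lemmas.

\begin{proposition}\label{P:SemiInv}
Every semi-invariant $P\in R$ has the form $g\Delta^e$, with
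$g\in K^\times$ and $e\geq 0$.
\end{proposition}

\begin{proof}
After dividing by a power of $\Delta$, we may assume that
$\Delta\nmid P$, and we must show that $P\in K$. Write $\sigma P=cP$.

For $s\in\FF_q[t]$, let $\overline P$ be the result of substituting
$X_2=sX_1$ and $Y_2=sY_1$ in $P$. We can choose $s$ so that
$\overline P\neq 0$. Indeed, otherwise $\overline P$ would vanish
identically in $s$, since $\FF_q[t]$ is infinite. Taking $s=X_2/X_1$,
we would find that $P$ vanishes at $Y_2=X_2Y_1/X_1$, and so
$\Delta\mid P$.

By \eqref{E:sigma} the ideal $(X_2-sX_1,\,Y_2-sY_1)$ is stable under
$\sigma$. Thus $\sigma$ acts on the quotient ring, and
$\sigma\overline P=c\overline P$. This quotient is the polynomial ring
over $K[X_1,Y_1]$ in the $Z_{ij}$ with $j\geq 3$, and $\sigma$
translates each of these variables by an element of $K[X_1,Y_1]$. Let
$B\in K[X_1,Y_1]$ be the non-zero coefficient in $\overline P$ of a
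monomial of largest total degree in these variables. Comparing
coefficients gives $\sigma B=cB$, so $B\in K^\times$ by
Lemma~\ref{L:Binary}. Then $\sigma(P/B)=P/B$, and $P\in K$ by
Lemma~\ref{L:Invariant}.
\end{proof}

\section{Algebraic independence of periods and logarithms}
\label{S:Indep}

\subsection{Independence of the functions}
Let $E\in\Mat_{2\times m}(\EE)$ consist of the first two rows of
$\Psi$. Taking $W=[\Id_2,0]$ in \eqref{E:Twist} gives
\begin{equation}\label{E:TwistE}
P(E)^{(-1)}=(\sigma P)(E),\qquad P\in R .
\end{equation}

\begin{theorem}\label{T:Functions}
The $2m$ entries of $E$ are algebraically independent over $K$.
\end{theorem}

\begin{proof}
Let $\fp$ be the kernel of the map $R\to\LL$, $P\mapsto P(E)$. It is a
prime ideal, and $\sigma\fp=\fp$ by \eqref{E:TwistE}. Since
$\Delta(E)=\det\Psi_0\neq 0$, Proposition~\ref{P:SemiInv} shows that
$\fp$ contains no semi-invariant.

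Let $[x,y]$ be the first row of $\Psi_0$. This row is non-zero and
$x^{(-1)}=-\gamma y$, so $y\neq 0$. We claim that $x/y$ is
transcendental over $K$. If not, let $P\in K[X_1,Y_1]$ be its
homogenized minimal polynomial. Then $P\in\fp$, and $\sigma P$ is a
form of the same degree vanishing at $(x,y)$. Hence $P$ is
semi-invariant, which is impossible.

Now consider the chain $S_2\subset S_3\subset\dots\subset S_{2m}=R$,
where
\[
S_2:=K[X_1,Y_1],\quad S_3:=K[X_1,Y_1,\Delta],\quad
S_4:=K[X_1,Y_1,X_2,Y_2],
\]
and each later ring is obtained by adjoining one more of the variables
$Z_{ij}$ with $j\geq 3$. Each $S_n$ is a polynomial ring in $n$
variables over $K$. Moreover $\sigma S_n=S_n$, because $\sigma$ acts
on these variables by an invertible linear substitution.

Suppose that $\fp\neq 0$, and let $n$ be least with
$\fp\cap S_n\neq 0$. The domain $S_n/(\fp\cap S_n)$ has transcendence
degree at least $n-1$ over $K$. For $n=2$ this follows from the claim,
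and for $n>2$ the domain contains $S_{n-1}$. Thus $\fp\cap S_n$ is a
prime of height one in a polynomial ring, and so has a single
generator $P$. Since $\sigma P$ is also a generator, $P$ is a
semi-invariant in $\fp$. This contradiction proves that $\fp=0$.
\end{proof}

\begin{corollary}\label{C:Values}
The $2m$ entries of $E(\theta)$ are algebraically independent
over~$\ok$.
\end{corollary}

\begin{proof}
Fix $d\geq 1$, and let $\psi$ be the column of all monomials of degree
at most $d$ in the entries of $E$. By \eqref{E:TwistE} we have
$\psi^{(-1)}=\Phi\psi$, where $\Phi$ is the matrix of the substitution
$Z\mapsto Z\Theta$ on the monomials of degree at most $d$. It has
entries in $\ok[t]$. It is invertible at every $t_0\neq\theta$,
because $\Theta(t_0)$ is. The entries of $\psi$ are linearly
independent over $K$ by Theorem~\ref{T:Functions}. By
Theorem~\ref{T:ABP}(b), those of $\psi(\theta)$ are linearly
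independent over $\ok$. As $d$ is arbitrary, the corollary follows.
\end{proof}

\subsection{Application to logarithms and periods}
It remains to pass from arbitrary logarithms to a family that begins
with $\omega_1$, $\omega_2$.

\begin{theorem}\label{T:Main}
Let $\rho$ be a rank $2$ Drinfeld $\FF_q[t]$-module over $\ok$ with no
complex multiplication. Suppose that
$\lambda_1,\dots,\lambda_m\in\CC_\infty$ are $k$-linearly independent
and that each $\exp_\rho(\lambda_j)$ lies in $\ok$. Then
\[
\lambda_1,\dots,\lambda_m,\ F_\tau(\lambda_1),\dots,F_\tau(\lambda_m)
\]
are algebraically independent over $\ok$.
\end{theorem}

\begin{proof}
By appending one or both of $\omega_1$, $\omega_2$ to the family where
necessary, we may assume that $\lambda_1,\dots,\lambda_m$ is a basis
of a $k$-vector space $U$ containing $\omega_1$ and $\omega_2$. Let
$L$ be the field generated over $\ok$ by the $2m$ elements in the
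statement, and put
\[
V:=\{u\in L:\ \exp_\rho(u)\in\ok,\ F_\tau(u)\in L\}.
\]
This is an additive group. For non-zero $a\in\FF_q[t]$, the identity
$\exp_\rho(a(\theta)u)=\rho_a(\exp_\rho(u))$ and \eqref{E:FtauEq} show
that $u\in V$ if and only if $a(\theta)u\in V$. Hence $V$ is a
$k$-vector space, and $U\subseteq V$.

Extend $u_1:=\omega_1$, $u_2:=\omega_2$ to a basis $u_1,\dots,u_m$ of
$U$, and form $E$ from this basis. The $2m$ entries of $E(\theta)$ lie
in $L$ by Lemma~\ref{L:Psi}(b), and they are algebraically independent
over $\ok$ by Corollary~\ref{C:Values}. So $L$ has transcendence
degree at least $2m$ over $\ok$, and its $2m$ generators are
algebraically independent.
\end{proof}

\begin{corollary}\label{C:Periods}
For $\rho$ as in Theorem~\ref{T:Main}, the elements $\omega_1$,
$\omega_2$, $F_\tau(\omega_1)$, $F_\tau(\omega_2)$ are algebraically
independent over $\ok$.
\end{corollary}

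\begin{proof}
Take $m=2$ and $\lambda_j=\omega_j$.
\end{proof}

\begin{remark}
In \cite{CP11} this corollary is derived from the statement that the
motivic Galois group of $\rho$ is $\GL_2$. That statement can now be
recovered in turn. The group is a closed subgroup of $\GL_2$, and by
\cite[Thm.~1.1.7]{Papanikolas} its dimension is the transcendence
degree of the period matrix, which is $4$.
\end{remark}

\end{document}
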